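\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\triv}{\mathbf 1}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
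\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Parameters of principal series without regularity]
{Enhanced Langlands Parameters of Principal Series without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the enhanced Langlands parameters in the socle of an
arbitrary principal series of a quasi-split reductive group over a
non-archimedean local field of any characteristic. Each chamber of the
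reducibility arrangement singles out a constituent that occurs exactly
once in the corresponding socle. Its enhancement is trivial, and its
monodromy is a general combination of the root vectors selected by the
chamber. This removes the regularity hypothesis from a theorem of Li,
Yang, Zhang and Zhao. We also give the multiplicity of every other
parameter in the socle. The method applies to induction from any generic
supercuspidal representation. It shows that the Whittaker model of a
representation induced from an irreducible generic one is always the
Whittaker model of a standard module.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which Langlands parameters occur in the socle of a principal series?
Bella\"iche and Chenevier needed a condition forcing their monodromy to
vanish \cite[Section~6.6]{BC09}. For a regular character of a quasi-split
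group in characteristic zero, Li, Yang, Zhang and Zhao answered the
question completely \cite[Theorem~1.2]{LYZZ26}. In that case Rodier and
Luo had indexed the constituents by the chambers of a hyperplane
arrangement \cite{Rod81,Luo21}. The constituent of a chamber has trivial
enhancement, and its monodromy is a sum of linearly independent root
vectors read off from the chamber.

Regularity enters every step of that result. At a singular character the
reducibility coroots can be dependent, Jacquet modules have
multiplicities, and the centralizer of the parameter can be nonabelian.
The socle can be reducible and can carry nontrivial enhancements. Even
for $\GL_n$ its multiplicities are unbounded
(Section~\ref{sec:examples}).

Several earlier works treat singular characters. For unramified
characters of split groups, the constituents are described geometrically
by Kazhdan--Lusztig and Ginzburg \cite{KL87,CG97}; see also \cite{Lus95}.
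Reeder studied Whittaker models of these principal series through vector
bundles on flag manifolds and prehomogeneous vector spaces
\cite{Ree93,Ree94}. For $\GL_n$, Droschl identified the Whittaker model
of a product of cuspidal representations with the standard module of a
generic extension of quiver representations \cite{Dro25}. For general
quasi-split groups we rely on Solleveld's principal-series correspondence
\cite{Sol23a} and on the Hecke algebra results of
\cite{Sol22,Sol23b,OS23}.

Theorem~\ref{thm:main} proves the chamber formula for every character and
in every characteristic. It also covers induction from any generic
supercuspidal representation, wherever a local Langlands correspondence
with the usual properties is available. Theorem~\ref{thm:whittaker} is
its representation-theoretic counterpart. It needs no correspondence and
extends Droschl's theorem, for complex coefficients, to all quasi-split
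groups. Theorem~\ref{thm:socle} gives the rest of the socle of a
principal series, by transferring Ginzburg's description of simple
modules to the present setting.

The first step is to find a replacement for the Rodier--Luo constituent.
We show that the smallest generic subrepresentation of the induced
representation has an irreducible socle. We then find the Langlands datum
of this socle by minimizing the length of the Langlands exponent. For
Theorems~\ref{thm:main} and~\ref{thm:whittaker}, the geometry of Hecke
algebras is needed only for tempered representations.

\subsection{Notation and the main theorems}

Let $F$ be a non-archimedean local field and $G$ a connected quasi-split
reductive $F$-group. Fix a Borel subgroup $B=TU$ and a Whittaker datum.
``Generic'' refers to this datum and to the data it induces on Levi
subgroups. We write $I_P$ and $r_P$ for normalized parabolic induction
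and restriction, and $\overline P$ for the opposite of $P$.

Let $M\supset T$ be a Levi subgroup and $\omega$ an irreducible generic
supercuspidal representation of $M(F)$. \emph{The principal series is the
case $M=T$, where $\omega=\chi$ is an arbitrary smooth character.}

Put $\fa_M^*=X^*(M)_F\otimes\R$, with dual $\fa_M$. A Weyl-invariant
inner product $(\,,)$ on $\fa_T^*$ restricts to $\fa_M^*$. Write
$\omega=\omega_u|\cdot|^\nu$ with $\omega_u$ unitary and $\nu\in\fa_M^*$,
and put $\omega_\xi=\omega_u|\cdot|^\xi$ for $\xi\in\fa_M^*$. For a Levi
subgroup $L\supset M$, let $\nu_L$ be the projection of $\nu$ to
$\fa_L^*$. Let $\cP(M)$ be the set of parabolic subgroups with Levi
factor $M$, and let $C_P\subset\fa_M^*$ be the open positive chamber of
$P\in\cP(M)$.

A relative root $\alpha$ of $(G,M)$ determines a Levi subgroup $M_\alpha$
in which $M$ is maximal. Let $R\subset\fa_M$ be the set of nonzero
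multiples $a$ of coroots $\alpha^\vee$ such that the induction of
$\omega_\xi$ to $M_\alpha$ is reducible when $\langle\xi,a\rangle=1$.
This is a root system (Proposition~\ref{prop:hecke}). Let $\cG$ be a
connected complex reductive group with maximal torus $A$, where
$\Lie A=\fa_{M,\C}^*$, and with root system $R$. Put $\fg=\Lie\cG$,
choose root vectors $X_a$, and set
\[
 \cS=\{a\in R:\langle\nu,a\rangle=1\},\qquad
 R_0=\{a\in R:\langle\nu,a\rangle=0\},\qquad
 V=\bigoplus_{a\in\cS}\C X_a .
\]
The connected group $\cG_0=Z_\cG(\nu)$ has root system $R_0$ and has
finitely many orbits on $V$ \cite[5.4]{KL87}.

\begin{definition}
Let $\Ch(\omega)$ be the set of chambers cut out in $\fa_M^*$ by the
hyperplanes $\ker a$, $a\in\cS$. For $\Gamma\in\Ch(\omega)$ put
\[
 \cS_\Gamma=\{a\in\cS:a>0\text{ on }\Gamma\},\qquad
 V_\Gamma=\bigoplus_{a\in\cS_\Gamma}\C X_a .
\]
Let $\cO_\Gamma$ be the $\cG_0$-orbit that meets $V_\Gamma$ in a dense
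subset. For $C_P\subset\Gamma$ put $I_\Gamma=I_P(\omega)$ and
$V_P=V_\Gamma$.
\end{definition}

By Lemma~\ref{lem:chamber}, $I_\Gamma$ depends only on $\Gamma$. All the
$I_\Gamma$ have the same constituents. For $M=T$ they are the principal
series induced from $B$ and the Weyl conjugates of $\chi$.

We normalize parameters as in \cite[Section~1.1]{LYZZ26}, so that
$|\cdot|$ corresponds to the norm $\|\cdot\|$ of $W_F$. A parameter
$\phi$ is determined by its infinitesimal parameter $\widetilde\phi$ and
its monodromy $N$, which satisfy $\Ad(\widetilde\phi(w))N=\|w\|N$. An
enhancement is an irreducible representation of
$\cR_\phi=\pi_0\bigl(Z_{G^\vee}(\widetilde\phi,N)/Z(G^\vee)^{W_F}\bigr)$.

\emph{Hypothesis} (L) asks that, for all $L\supset M$ and
$\xi\in\fa_M^*$, the irreducible representations $\tau$ of $L(F)$ with
cuspidal support $(M,\omega_\xi)$ have enhanced parameters with the
following properties.
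\begin{enumerate}[label=(L\arabic*)]
\item The infinitesimal parameter of $\tau$ is $u\|\cdot\|^\xi$, for a
fixed bounded discrete parameter $u:W_F\to{}^LM$.
\item If $\tau$ is essentially tempered, its parameter is bounded up to a
twist by $\|\cdot\|^\lambda$ with $\lambda\in\fa_L^*$.
\item A Langlands quotient has the enhanced parameter of the essentially
tempered representation from which its standard module is induced.
\item $\tau$ is generic if and only if its enhancement is trivial and its
monodromy lies in the open orbit.
\end{enumerate}
\emph{For $M=T$, \textup{(L)} is a theorem for all $G$ and $F$}
\cite[Theorem~A]{Sol23a}, and we always use that correspondence. For
general $M$ these properties are known for $\GL_n$ and are standard
expectations otherwise. Under (L) we put
$\widehat\omega=u\|\cdot\|^\nu$ and take $\cG=Z_{G^\vee}(u)^\circ$, as
Lemma~\ref{lem:dual} allows. Then $V$ is the space of all monodromies for
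$\widehat\omega$.

\begin{theorem}\label{thm:main}
For every $\Gamma\in\Ch(\omega)$, exactly one irreducible
subrepresentation $\pi_\Gamma$ of $I_\Gamma$ is contained in all generic
subrepresentations of $I_\Gamma$. It satisfies
$\dim\Hom(\pi_\Gamma,I_\Gamma)=1$. Suppose that $M=T$, or more generally
that \textup{(L)} holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The enhanced parameter $(\phi_\Gamma,\rho_\Gamma)$ of $\pi_\Gamma$
is given by
\[
 \widetilde\phi_\Gamma=\widehat\omega,\qquad
 N_\Gamma=\sum_{a\in\cS_\Gamma}c_aX_a\in\cO_\Gamma,\qquad
 \rho_\Gamma=\triv,
\]
with coefficients $c_a$ in general position.
\item Every irreducible subrepresentation of $I_\Gamma$ has a parameter
with $\widetilde\phi=\widehat\omega$ and $N\in V_\Gamma$. Thus
$\phi_\Gamma$ is the largest parameter of the socle in the closure order.
\item Every irreducible constituent $\pi$ embeds in some $I_\Gamma$ with
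$\phi_\Gamma=\phi_\pi$. For this $\Gamma$, one has $\pi\cong\pi_\Gamma$
if and only if the enhancement of $\pi$ is trivial.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:rule} computes $\cO_\Gamma$ from the root system.
For regular $\chi$ one recovers \cite[Theorem~1.2]{LYZZ26}; see
Remark~\ref{rem:regular}.

\begin{theorem}\label{thm:whittaker}
Let $\tau$ be an irreducible generic representation of the Levi factor of
a parabolic subgroup $Q$ of $G$. The Whittaker model of $I_Q(\tau)$ is
the Whittaker model of a unique standard module. In particular it has a
unique irreducible quotient. If $\tau$ is supercuspidal, this standard
module is a quotient of $I_Q(\tau)$.
\end{theorem}

Now let $M=T$. Write $\pi(N,\rho)$ for the constituent with enhanced
parameter $(\widehat\chi,N,\rho)$. The group $Z=Z_{G^\vee}(\widehat\chi)$
has identity component $\cG_0$. Fix $P$ with $C_P\subset\Gamma$. The
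roots of $R_0$ that are positive on $C_P$ define a Borel subgroup $\cB_0$
of $\cG_0$, which stabilizes $V_\Gamma$. Put
$B_Z=\cB_0Z(G^\vee)^{W_F}$, and consider the proper map and its fibres
\[
 \mu:Z\times^{B_Z}V_\Gamma\longrightarrow V,\qquad
 \cF_N=\mu^{-1}(N)\subset Z/B_Z .
\]
The inverse image of a slice transverse to the orbit at $N$ is smooth
near $\cF_N$. Intersection in it gives a bilinear form on
$H_*(\cF_N,\C)$. Let $\cL_N$ be the quotient by the kernel of this form.
The group $\cR_\phi$ acts on $\cL_N$. So does $\Sym(\fa_{T,\C})$, through
Chern classes of line bundles on $Z/B_Z$. Let $\fm$ be its augmentation
ideal.

\begin{theorem}\label{thm:socle}
For every smooth character $\chi$ and every constituent $\pi(N,\rho)$,
\[
 \dim\Hom\bigl(\pi(N,\rho),I_\Gamma\bigr)
 =\dim\Hom_{\cR_\phi}\bigl(\rho,\cL_N/\fm\cL_N\bigr),
\]
and $\chi$ has multiplicity $\dim\Hom_{\cR_\phi}(\rho,\cL_N)$ in
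$r_P\,\pi(N,\rho)$. For $N=N_\Gamma$, the variety $\cF_N$ is smooth and
$\cL_N=H_*(\cF_N,\C)$.
\end{theorem}

For intermediate orbits these numbers are of Kazhdan--Lusztig type, and
we claim no closed formula for them. For $N=0$ there is one. Given a root
subsystem $R'$, let $\cI(R')\subset\Sym(\fa_{M,\C})$ be the ideal
generated by the $W(R')$-invariants without constant term.

\begin{corollary}[Zero monodromy in the socle]\label{cor:zero}
For every $\chi$ and every $\rho\in\Irr(\cR_{\widehat\chi})$,
\[
 \dim\Hom\bigl(\pi(0,\rho),I_\Gamma\bigr)=
 \begin{cases}
 \dim\rho,&\prod_{a\in\cS_\Gamma}a\notin\cI(R_0),\\
 0,&\text{otherwise}.
 \end{cases}
\]
All irreducible subrepresentations of $I_\Gamma$ have zero monodromy if
and only if $\cS_\Gamma=\varnothing$.
\end{corollary}

Section~\ref{sec:chambers} constructs $\pi_\Gamma$.
Section~\ref{sec:orbits} studies the orbits in $V$, and
Section~\ref{sec:hecke} finds the exponents of tempered representations.
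Section~\ref{sec:standard} combines these results to obtain the Langlands
datum of $\pi_\Gamma$ and Theorem~\ref{thm:whittaker}. The remaining
statements are proved in Section~\ref{sec:parameters}.
Section~\ref{sec:examples} contains two examples.

\section{Chambers and generic subrepresentations}\label{sec:chambers}

All representations below have finite length. For $P\in\cP(M)$, let
$J_P(\pi)$ be the largest direct summand of $r_P(\pi)$ whose constituents
are all isomorphic to $\omega$. The functor $J_P$ is exact. Frobenius
reciprocity and second adjointness give
\begin{equation}\label{eq:adjoint}
\begin{aligned}
 \Hom(\pi,I_P(\omega))&=\Hom(J_P(\pi),\omega),\\
 \Hom(I_{\overline P}(\omega),\pi)&=\Hom(\omega,J_P(\pi)).
\end{aligned}
\end{equation}
Each of these spaces is nonzero exactly when $J_P(\pi)\ne0$.

\begin{lemma}\label{lem:chamber}
If $C_P$ and $C_{P'}$ lie in the same chamber $\Gamma$, then
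$I_P(\omega)\cong I_{P'}(\omega)$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is convex, we may assume that $P$ and $P'$ are adjacent
along a root $\alpha$. No element of $\cS$ is then proportional to
$\alpha^\vee$. The two inductions of $\omega$ to $M_\alpha$ have the same
constituents. If $\langle\nu,\alpha^\vee\rangle\neq0$, they are
irreducible by the definition of $R$. Otherwise they are twists of
unitary representations. In both cases they are semisimple, hence
isomorphic. Now induce to $G$.
\end{proof}

Let $\Wh$ be the exact functor of Whittaker coinvariants. By uniqueness
and heredity of Whittaker models \cite{Rod73,BH03},
$\dim\Wh(I_Q(\tau))=1$ for every irreducible generic $\tau$. Hence the
intersection of two generic subrepresentations of $I_\Gamma$ is generic,
and there is a smallest one, $\Pi_\Gamma$.

\begin{proposition}\label{prop:canonical}
The socle $\pi_\Gamma$ of $\Pi_\Gamma$ is irreducible, and
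$\dim\Hom(\pi_\Gamma,I_\Gamma)=1$.
\end{proposition}

\begin{proof}
By minimality, every nonzero quotient of $\Pi_\Gamma$ is generic. So a
nonzero map $f:\Pi_\Gamma\to I_\Gamma$ has $\Wh(f)\ne0$. It follows that
$\Hom(\Pi_\Gamma,I_\Gamma)$ is spanned by the inclusion.

Let $0\ne\pi\subset\Pi_\Gamma$ and $C_P\subset\Gamma$. The inclusion does
not vanish on $\pi$, so $\Hom(\Pi_\Gamma/\pi,I_\Gamma)=0$. By
\eqref{eq:adjoint} and exactness,
\[
 J_P(\pi)=J_P(\Pi_\Gamma)\ne0 .
\]
Two nonzero subrepresentations of $\Pi_\Gamma$ therefore cannot intersect
trivially, so the socle is irreducible. The same equality and
\eqref{eq:adjoint} give
$\Hom(\pi_\Gamma,I_\Gamma)=\Hom(\Pi_\Gamma,I_\Gamma)$.
\end{proof}

This proves the first two assertions of Theorem~\ref{thm:main}. The
construction has an analogue in the canonical Gelfand--Zeitlin modules of
\cite{EMV20}.

\begin{lemma}\label{lem:geometric}
Let $Q$ be a parabolic subgroup with Levi factor $L$, and let $\tau$ be a
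representation of $L(F)$. Then $J_P(I_Q(\tau))\ne0$ if and only if some
$G(F)$-conjugate of $(Q,L,\tau)$ satisfies $L\supset M$ and
$J_{P\cap L}(\tau)\ne0$.
\end{lemma}

\begin{proof}
Apply the geometric lemma \cite{BZ77} to $r_PI_Q(\tau)$. The terms that
are properly induced to $M$ have no supercuspidal constituent. The other
terms are the modules $r_{P\cap L}(\tau)$ for the conjugates with
$L\supset M$.
\end{proof}

We use the Langlands classification in the following form
\cite[XI.2]{BW00}. An irreducible $\pi$ has a \emph{Langlands datum}
$(Q,\tau,\lambda)$, unique up to conjugacy. Here $\tau$ is an irreducible
representation of the Levi factor $L$ of $Q$, the exponent $\lambda$ lies
in $C_Q\subset\fa_L^*$, and $\tau|\cdot|^{-\lambda}$ is tempered. Then
$\pi$ is the unique irreducible quotient of the standard module
$\Delta(\pi)=I_Q(\tau)$. It is also the unique irreducible
subrepresentation of $\nabla(\pi)=I_{\overline Q}(\tau)$. These two
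modules have the same constituents, and $\pi$ occurs once. Put
$e(\pi)=|\lambda|$. By \cite[XI.2.13]{BW00},
\begin{equation}\label{eq:langlands}
 e(\pi')<e(\pi)\qquad
 \text{for every other constituent $\pi'$ of $\Delta(\pi)$.}
\end{equation}

\section{Orbits of monodromy operators}\label{sec:orbits}

A \emph{graded triple} is an $\mathfrak{sl}_2$-triple $(x,h,y)$ in $\fg$,
possibly zero, with $[\nu,x]=x$ and $[\nu,y]=-y$. Every $x\in V$ belongs
to one, unique up to $Z_{\cG_0}(x)$ \cite[Section~2]{KL87}. Call the
triple \emph{adapted} if $h\in\Lie A$. This can be achieved by
$\cG_0$-conjugation, and then $h\in\fa_M^*$. The \emph{exponent} of an
adapted triple is
\[
 \lambda=\nu-h/2 .
\]
It centralizes the triple. Hence $h$ is a combination of coroots $a^\vee$
with $\langle\lambda,a\rangle=0$, and
\begin{equation}\label{eq:pythagoras}
 |\nu|^2=|\lambda|^2+|h|^2/4 .
\end{equation}
The orbit $\cO=\cG_0x$ determines $h$ up to $W(R_0)$, so we may put
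$e(\cO)=|\lambda|$.

Let $V^\lambda$ and $V^{\lambda\le0}$ be the spans of the $X_a\in V$ with
$\langle\lambda,a\rangle=0$ and $\langle\lambda,a\rangle\le0$,
respectively. The $c$-eigenspace of $\ad\lambda$ in $\fg$ is a module for
the triple. It meets $\Lie\cG_0$ in its space of $h$-weight $-2c$, and it
meets $V$ in its space of $h$-weight $2-2c$. For $c\le0$, $\ad x$ maps
the first space onto the second. This gives two familiar facts (compare
\cite{Lus95}):
\begin{gather}
 x\text{ lies in the open $Z_{\cG_0}(\lambda)$-orbit of }V^\lambda,
 \label{eq:open}\\
 \overline{\cG_0x}=\cG_0V^{\lambda\le0}.\label{eq:closure}
\end{gather}
For the second we used that $\cG_0V'$ is closed whenever the subspace
$V'$ is stable under a Borel subgroup of $\cG_0$. For the same reason
$\overline{\cO_\Gamma}=\cG_0V_\Gamma$.

\begin{lemma}\label{lem:fixed}
Let $V'\subset V$ be a subspace stable under a Borel subgroup
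$\cB'\supset A$ of $\cG_0$, and let $\cO$ be an orbit meeting $V'$. There
is a graded triple with $x\in\cO\cap V'$ such that $A$ contains a maximal
torus of $Z_{\cG_0}(x,h,y)$. This triple is adapted.
\end{lemma}

\begin{proof}
Take any graded triple with $x\in\cO$, and a maximal torus $A_0$ of its
centralizer in $\cG_0$. This torus acts on the nonempty projective
variety $\{g\cB':\Ad(g^{-1})x\in V'\}$, so it has a fixed point. After
conjugation we have $x\in V'$ and $A_0\subset\cB'$. A further conjugation
by $\cB'$ gives $A_0\subset A$. The element $\nu-h/2$ is semisimple and
central in the Lie algebra of the centralizer, so it lies in $\Lie A_0$.
Thus $h\in\Lie A$.
\end{proof}

The next lemma is a form of the optimality of $h$ in the sense of Kempf
\cite{Kem78}. We give a direct proof.

\begin{lemma}\label{lem:monotone}
If $\cO'\subset\overline\cO$ and $\cO'\ne\cO$, then $e(\cO')>e(\cO)$.
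\end{lemma}

\begin{proof}
Let $(x,h,y)$ be adapted, with $x\in\cO$ and exponent $\lambda$. By
\eqref{eq:closure} and Lemma~\ref{lem:fixed}, there is an adapted triple
$(x',h',y')$ with $x'\in\cO'\cap V^{\lambda\le0}$. Let $\lambda'$ be its
exponent and put $z=h-h'=2(\lambda'-\lambda)$. Every root $a$ in the
support of $x'$ has $\langle\lambda',a\rangle=0$, so
$\langle z,a\rangle\ge0$.

Let $\fs$ be a simple ideal of $\fg$, and let $\fs_j$ be the
$j$-eigenspace of $\ad h'$ in $\fs$. For $j>0$ the map
$(\ad x')^j:\fs_{-j}\to\fs_j$ is bijective. Write it in bases of root
vectors. A nonzero term of its determinant gives a bijection between the
bases that never lowers the eigenvalue of $\ad z$. Hence
\[
 \tr(\ad z\,\ad h'\mid\fs)
 =\sum_{j>0}j\bigl(\tr(\ad z\mid\fs_j)-\tr(\ad z\mid\fs_{-j})\bigr)\ge0 .
\]
Our inner product is $W(R)$-invariant. So the centre and the simple
ideals of $\fg$ meet $\fa_M^*$ in orthogonal subspaces, and on each
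simple part it is a positive multiple of the Killing form. Since $h'$ has
no central component, $(z,h')\ge0$. Thus $|h|^2\ge|h'|^2+|z|^2$.

If $z=0$, then $\lambda=\lambda'$ and \eqref{eq:open} gives $\cO=\cO'$.
So $|h|>|h'|$, and \eqref{eq:pythagoras} finishes the proof.
\end{proof}

We now compute $\cO_\Gamma$. Let $R'$ be the intersection of $R$ with a
subspace, and let $\fg'$ be the corresponding Levi subalgebra. Let $\nu'$
be the projection of $\nu$ to the span of the coroots of $R'$. Call $R'$
\emph{$\Gamma$-residual} if
\begin{equation}\label{eq:residual}
 |\cS\cap R'|=|R_0\cap R'|+\rk R',\qquad
 \prod_{a\in(\cS\setminus\cS_\Gamma)\cap R'}a\ \notin\ \cI(R_0\cap R').
\end{equation}
The first condition is that of Heckman and Opdam \cite{HO97}. The second
is a Chern class test of the kind used in \cite{DLP88,Ree93}.

\begin{proposition}\label{prop:rule}
Let $R'$ be $\Gamma$-residual with $|\nu'|$ as large as possible. A
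general element of $V_\Gamma\cap\fg'$ lies in $\cO_\Gamma$ and belongs to
a graded triple with $h=2\nu'$.
\end{proposition}

\begin{proof}
First let $R'$ be arbitrary. Let $\cG_0'$, $V'$, $V'_\Gamma$ be the
analogues of $\cG_0$, $V$, $V_\Gamma$ for $\fg'$. On the flag variety of
$\cG_0'$, consider the homogeneous bundle with fibre $V'/V'_\Gamma$. It
is generated by the sections coming from $V'$, and the section of $x$ has
a zero exactly when $x\in\cG_0'V'_\Gamma$. The zero locus of a general
section is empty or smooth of the expected codimension, and it represents
the top Chern class. A nonempty projective subvariety has nonzero class.
By Borel's presentation of the cohomology ring, the second condition in
\eqref{eq:residual} therefore says that $V'_\Gamma$ meets the open orbit
of $V'$. By counting dimensions, the first condition says that the
stabilizer in $\Lie\cG_0'$ of a point of that orbit is the centre of
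$\fg'$.

Suppose $R'$ is $\Gamma$-residual, and let $x\in V'_\Gamma$ be general.
Complete $x$ to a graded triple in $\fg'$. Then $\nu-h/2$ stabilizes $x$,
so it is central in $\fg'$, and $h=2\nu'$. As
$x\in\overline{\cO_\Gamma}$, Lemma~\ref{lem:monotone} gives
\[
 |\nu'|^2=|\nu|^2-e(\cG_0x)^2\le|\nu|^2-e(\cO_\Gamma)^2,
\]
with equality exactly when $x\in\cO_\Gamma$.

It remains to see that equality occurs. Apply Lemma~\ref{lem:fixed} to
$\cO_\Gamma$ and $V_\Gamma$. Let $A_0\subset A$ be the resulting torus,
and let $\fg'$ be its centralizer. Since $\lambda\in\Lie A_0$, we have
$\ad h=2\ad\nu$ on $\fg'$. So $\ad x$ maps $\Lie\cG_0'$ onto $V'$, and
its kernel centralizes the whole triple. This kernel is $\Lie A_0$,
because $A_0$ is a maximal torus of the reductive group
$Z_{\cG_0}(x,h,y)$. In particular the kernel is central in $\fg'$. Thus
the root system of $\fg'$ is $\Gamma$-residual, with $2\nu'=h$.
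\end{proof}

\section{Hecke algebras and tempered exponents}\label{sec:hecke}

Fix $P\in\cP(M)$. Let $R^+$ be the set of roots of $R$ that are positive
on $C_P$. Let $D\supset C_P$ be its dominant chamber and $\cB\subset\cG$
its Borel subgroup. Then $V_P=V\cap\Lie\cB$. Let $\bH$ be the graded
Hecke algebra generated by $\C[W(R)]$ and $\Sym(\fa_{M,\C})$, with
\[
 s_af-s_a(f)s_a=\bigl(f-s_a(f)\bigr)/a
 \qquad(a\in R^+\text{ simple}).
\]
A weight always means a generalized weight of $\Sym(\fa_{M,\C})$.

\begin{proposition}[Solleveld]\label{prop:hecke}
The set $R$ is a reduced root system, and $W(R)$ is realized by elements
of $N_G(M)(F)$ fixing $\omega_u$. There are a finite group $\mathfrak R$
of isometries preserving $R^+$ and an equivalence $\cM$ between
\begin{itemize}
\item representations of $G(F)$ whose constituents have cuspidal supports
of the form $(M,\omega_\xi)$, and
\item finite-dimensional $\bH\rtimes\mathfrak R$-modules with weights in
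$\fa_M^*$.
\end{itemize}
Moreover, $\xi$ is a weight of $\cM(\pi)$ if and only if $\omega_\xi$
occurs in $r_P(\pi)$.
\end{proposition}

\begin{proof}
The equivalence, its compatibility with Jacquet restriction, and the
assertion on $W(R)$ are contained in \cite[Theorem~B]{Sol22}, applied
with the progenerator induced from $\overline P$. The roots there lie on
the lines where Harish-Chandra's function $\mu_\alpha$ vanishes at
$\omega_u$. These are the lines with nonunitary reducibility
\cite{Sil80}. The cross relation involves a root $\alpha^\vee$ and its
parameter $k_\alpha$ only through $\alpha^\vee/k_\alpha$, and
reducibility occurs where this function equals $\pm1$. So the elements
$\alpha^\vee/k_\alpha$ form our set $R$. Since $G$ is quasi-split and
$\omega_u$ is generic, \cite[Theorem~6.7]{Sol23b} shows that the algebra
is untwisted and has equal parameters for a suitable scaling of the
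roots. Hence $R$ is a root system. The sign in the cross relation is
immaterial, since $s_a\mapsto-s_a$ reverses it and fixes all polynomials.
\end{proof}

Call an $\bH$-module \emph{tempered} if all its weights $\xi$ satisfy
$(\xi,D)\ge0$.

\begin{lemma}\label{lem:tempered}
An irreducible $\pi$ as in Proposition~\ref{prop:hecke} is tempered if
and only if $\cM(\pi)$ is tempered.
\end{lemma}

\begin{proof}
By Casselman's criterion \cite[III.2]{Wal03}, $\pi$ is tempered if and
only if $(\xi,C_{P'})\ge0$ whenever $P'\in\cP(M)$ and
$\pi\subset I_{P'}(\omega_\xi)$. Conjugating by $W(R)$, we need only
consider those $P'$ with $C_{P'}\subset D$. For them
$I_{P'}(\omega_\xi)\cong I_P(\omega_\xi)$ by Lemma~\ref{lem:chamber}, so
the embedding exists exactly when $\xi$ is a weight of $\cM(\pi)$. The
closures of these $C_{P'}$ cover $\overline D$.
\end{proof}

We need three results of Lusztig on $\bH$; see
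\cite[Theorems~1.15 and~1.21]{Lus02}, \cite[Theorem~4.6]{AMS16} and
\cite[Proposition~3.5]{Sol21}.
\begin{enumerate}[label=(H\arabic*)]
\item Each $x\in V$ gives an $\bH$-module $E_x$ with a commuting action
of $\pi_0(Z_{\cG_0}(x))$. Each nonzero multiplicity space $E_{x,\rho}$
has a unique irreducible quotient $\overline E_{x,\rho}$. These quotients
exhaust the irreducible modules with weights in $W(R)\nu$.
\item The weight space of $E_x$ at $w^{-1}\nu$ is, equivariantly, the
homology of
\[
 \{g\cB\in\cG_0w\cB/\cB:\Ad(g^{-1})x\in\Lie\cB\}.
\]
\item $\overline E_{x,\rho}$ is tempered if and only if $x$ belongs to a
graded triple with $h=2\nu$. In that case
$E_{x,\rho}=\overline E_{x,\rho}$.
\end{enumerate}
We also use the following result of Opdam and Solleveld
\cite[Theorems~E and~F]{OS23}, which goes back to \cite{CS98}:
\begin{equation}\label{eq:dominant}
 \text{if $\xi\in\overline{C_P}$, the generic constituent of
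 $I_P(\omega_\xi)$ is a subrepresentation.}
\end{equation}

\begin{proposition}\label{prop:tempered}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some irreducible essentially tempered $\pi$ has $J_P(\pi)\ne0$.
\item There is a graded triple with $x\in V_P$ and $h=2(\nu-\nu_G)$.
\item The generic constituent $\pi_{\mathrm{gen}}$ of $I_P(\omega)$ is
essentially tempered, and $J_P(\pi_{\mathrm{gen}})\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a twist, assume $\nu_G=0$. Clearly (iii) implies (i).

Assume (i). Some $\bH$-constituent $\overline E_{x,\rho}$ of $\cM(\pi)$
has the weight $\nu$, and it is tempered by Lemma~\ref{lem:tempered}. By
(H3), $x$ lies in a graded triple with $h=2\nu$. By (H2) with $w=1$, some
$\cG_0$-conjugate of $x$ lies in $V_P$. This conjugation fixes $h$, so
(ii) holds.

Assume (ii). The variety in (H2) for $w=1$ is nonempty, so its homology
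in degree zero has a nonzero invariant vector. Thus $E_{x,\triv}$ has the
weight $\nu$. By (H3) it is irreducible and tempered.

Let $\nu^+=w^{-1}\nu$ be the $W(R)$-conjugate of $\nu$ in $\overline D$.
Then $V\subset\Ad(w)\Lie\cB$, so the variety in (H2) for this $w$ is the
whole flag variety of $\cG_0$. The connected group $\cG_0$ acts trivially
on its homology. Hence $\nu^+$ has multiplicity $|W(R_0)|$ in
$E_{x,\triv}$. This is also its multiplicity in the $\bH$-module induced
from the character $\nu^+$ of $\Sym(\fa_{M,\C})$. Every irreducible
module with the weight $\nu^+$ is a quotient of that induced module.
Therefore $E_{x,\triv}$ is the only irreducible module with this weight.

Choose $P'$ with $C_{P'}\subset D$ and $\nu^+\in\overline{C_{P'}}$. Since
$\omega_{\nu^+}$ is conjugate to $\omega$, \eqref{eq:dominant} and
Lemma~\ref{lem:chamber} give
\[
 \pi_{\mathrm{gen}}\subset I_{P'}(\omega_{\nu^+})
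 \cong I_P(\omega_{\nu^+}).
\]
So $\cM(\pi_{\mathrm{gen}})$ has the weight $\nu^+$. By Clifford theory,
its restriction to $\bH$ is a sum of $\mathfrak R$-conjugates of
$E_{x,\triv}$, including $E_{x,\triv}$ itself. It is therefore tempered
and has the weight $\nu$. Lemma~\ref{lem:tempered} gives (iii).
\end{proof}

\section{Generic standard modules}\label{sec:standard}

We apply Proposition~\ref{prop:tempered} to Levi subgroups. Let $Q$ have
Levi factor $L\supset M$, and let $\lambda\in C_Q$. The root system
attached to $(L,M,\omega_u)$ consists of the $a\in R$ vanishing on
$\fa_L^*$, or equivalently on $\lambda$. So for $L$ the spaces $V$ and
$V_P$ become $V^\lambda$ and $V_P\cap V^\lambda$.

Fix $\Gamma$, and fix $P$ with $C_P\subset\Gamma$.

\begin{lemma}\label{lem:bound}
Let $\pi$ be irreducible with $J_P(\pi)\ne0$. It has a Langlands datum
$(Q,\tau,\lambda)$ such that $L\supset M$, $J_{P\cap L}(\tau)\ne0$, and
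$\lambda$ is the exponent of an adapted triple with $x\in V_\Gamma$. In
particular $e(\pi)\ge e(\cO_\Gamma)$.
\end{lemma}

\begin{proof}
We have $J_P(\Delta(\pi))\ne0$, so Lemma~\ref{lem:geometric} gives the
first two properties. Then $\tau$ has cuspidal support $(M,\omega)$, and
central characters show that $\lambda=\nu_L$.
Proposition~\ref{prop:tempered} for $L$ gives the triple. Since
$x\in\overline{\cO_\Gamma}$, Lemma~\ref{lem:monotone} gives
$e(\pi)=e(\cG_0x)\ge e(\cO_\Gamma)$.
\end{proof}

By Lemma~\ref{lem:fixed}, there is an adapted triple $(x,h,y)$ with
$x\in\cO_\Gamma\cap V_\Gamma$. Let $\lambda$ be its exponent. Let $Q$ be
the parabolic subgroup with Levi factor $L\supset M$ and $\lambda\in C_Q$.
Let $\tau$ be the generic constituent of the induction of $\omega$ to
$L$.

\begin{proposition}\label{prop:datum}
The triple $(Q,\tau,\lambda)$ is the Langlands datum of $\pi_\Gamma$.
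There are an injection $\nabla(\pi_\Gamma)\to I_P(\omega)$ and a
surjection $I_{\overline P}(\omega)\to\Delta(\pi_\Gamma)$.
\end{proposition}

\begin{proof}
The element $h$ is a combination of coroots orthogonal to $\fa_L^*$, so
$\nu_L=\lambda$. By Proposition~\ref{prop:tempered} for $L$, $\tau$ is
essentially tempered and $J_{P\cap L}(\tau)\ne0$. Thus $(Q,\tau,\lambda)$
is the Langlands datum of some $\pi$, with $e(\pi)=e(\cO_\Gamma)$. By
Lemma~\ref{lem:geometric}, $J_P$ is nonzero on $\nabla(\pi)$ and on
$\Delta(\pi)$.

Every other constituent $\pi'$ of these modules has
$e(\pi')<e(\cO_\Gamma)$ by \eqref{eq:langlands}. Hence $J_P(\pi')=0$ by
Lemma~\ref{lem:bound}.

By \eqref{eq:adjoint}, there are nonzero maps
$\nabla(\pi)\to I_P(\omega)$ and $I_{\overline P}(\omega)\to\Delta(\pi)$,
and $J_P$ is nonzero on their images. So each image has $\pi$ as a
constituent. Since $\pi$ occurs once in $\nabla(\pi)$ and is its socle,
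the first map is injective. In the same way the second map is surjective.

Finally, $\nabla(\pi)$ is generic because $\tau$ is. Its image therefore
contains $\Pi_\Gamma$, and $\pi_\Gamma=\soc\nabla(\pi)=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whittaker}]
Let $Q$ and $\tau$ now be as in the theorem. The representation $\tau$ is
a quotient of a representation induced from a supercuspidal $\omega$,
which is generic by heredity. So $I_Q(\tau)$ is a quotient of
$I_{\overline P}(\omega)$ for a suitable $P$, and equals it if $\tau$ is
supercuspidal. By Proposition~\ref{prop:datum}, the generic standard
module $\Delta(\pi_\Gamma)$ is also a quotient of
$I_{\overline P}(\omega)$.

Each of these three representations has a one-dimensional space of
Whittaker functionals, so they have the same Whittaker model. This model
is a nonzero quotient of $\Delta(\pi_\Gamma)$, so its only irreducible
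quotient is $\pi_\Gamma$. Any standard module with this model has
Langlands quotient $\pi_\Gamma$, which proves uniqueness.
\end{proof}

\section{Proofs of the parameter formulas and consequences}
\label{sec:parameters}

Assume (L) throughout this section.

\begin{lemma}\label{lem:dual}
The group $Z_{G^\vee}(u)^\circ$ has maximal torus
$A=Z(M^\vee)^{W_F,\circ}$ and root system $R$. With this group as $\cG$,
we have $\cG_0=Z_{G^\vee}(\widehat\omega)^\circ$, and $V$ is the space of
monodromies for $\widehat\omega$.
\end{lemma}

\begin{proof}
The centralizer of $A$ in $G^\vee$ is $M^\vee$, and $u$ is discrete for
$M$. Hence $A$ is a maximal torus of $Z_{G^\vee}(u)^\circ$. We have
$\Lie A=\fa_{M,\C}^*$. Each root is a multiple of some $\alpha^\vee$, and
its root space lies in $\Lie M_\alpha^\vee$.

The operators $\Ad u(w)$ and $\Ad\|w\|^\xi$ commute. The first has
eigenvalues of modulus one, and the second has positive eigenvalues. So
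the monodromies for $u\|\cdot\|^\xi$ are the elements
$N\in\Lie Z_{G^\vee}(u)$ with $[\xi,N]=N$. Likewise the centralizer of
$u\|\cdot\|^\xi$ is that of the pair $(u,\xi)$.

Let $\langle\xi,\alpha^\vee\rangle\ne0$. To identify the roots with $R$,
we must show that the induction of $\omega_\xi$ to $M_\alpha$ is
reducible exactly when $u\|\cdot\|^\xi$ admits a nonzero monodromy in
$\Lie M_\alpha^\vee$. For one of the two parabolic subgroups this
induction is a standard module. Its Langlands quotient has $N=0$ by (L3).
Any other constituent is essentially tempered by \eqref{eq:langlands}, so
it has $N\ne0$ by (L2). Conversely, if a nonzero monodromy exists, the
generic constituent has $N\ne0$ by (L4). It then differs from the
Langlands quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertions are Proposition~\ref{prop:canonical}.

(a) Take $x$ and $(Q,\tau,\lambda)$ as in Proposition~\ref{prop:datum}.
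By (L1) and (L4), $\tau$ has infinitesimal parameter $\widehat\omega$,
trivial enhancement, and monodromy in the open orbit of $V^\lambda$. That
orbit contains $x$ by \eqref{eq:open}. By (L3), $\pi_\Gamma$ has enhanced
parameter $(\widehat\omega,x,\triv)$. A general element of $V_\Gamma$ is
$\cG_0$-conjugate to $x$.

(b) Let $\pi\subset I_P(\omega)$ be irreducible, with $C_P\subset\Gamma$.
Take $(Q,\tau,\lambda)$ and $x\in V_P$ from Lemma~\ref{lem:bound}. The
parameter of $\tau$ provides a graded triple $(N,h',y')$, and its
restriction to $W_F$ is $u\|\cdot\|^{\nu-h'/2}$. By (L2),
$\nu-h'/2\in\fa_L^*$, so $\nu-h'/2=\nu_L=\lambda$. By \eqref{eq:open},
$N$ and $x$ both lie in the open orbit of $V^\lambda$. By (L3), $\pi$ has
parameter $(\widehat\omega,x)$.

(c) Any constituent $\pi$ embeds in $I_P(\omega)$ for some $P\in\cP(M)$.
Keep the notation of (b). Let $P'\in\cP(M)$ be the subgroup with
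$P'\subset\overline Q$ and $P'\cap L=P\cap L$, and let
$\Gamma'\supset C_{P'}$ be its chamber. Since $J_{P\cap L}(\tau)\ne0$,
induction in stages gives
\[
 \pi\subset\nabla(\pi)\subset I_{P'}(\omega)=I_{\Gamma'} .
\]
Moreover $x\in V_P\cap V^\lambda\subset V_{\Gamma'}\subset V^{\lambda\le0}$.
By \eqref{eq:closure}, $\cO_{\Gamma'}=\cG_0x$, so
$\phi_{\Gamma'}=\phi_\pi$.

If $\pi$ has trivial enhancement, then so does $\tau$, and $\tau$ is
generic by (L4). Then $\nabla(\pi)$ contains $\Pi_{\Gamma'}$, and
$\pi=\pi_{\Gamma'}$. The converse follows from (a).
\end{proof}

\begin{remark}[The regular case]\label{rem:regular}
Suppose that $\omega$ has trivial stabilizer in $N_G(M)/M$. Then
$J_P(I_P(\omega))=\omega$, so $\pi_\Gamma=\soc I_\Gamma$. For $M=T$ this
is the Rodier--Luo constituent of $\Gamma$. Also $R_0=\varnothing$ and
$\cG_0=A$. Since $A$ has an open orbit on $V$, the set $\cS$ is linearly
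independent, and general position means that every $c_a$ is nonzero. Thus
Theorem~\ref{thm:main}(a) specializes to \cite[Theorem~1.2]{LYZZ26}, whose
roots $-\iota(a)$ are the elements of our $\cS$.
\end{remark}

\subsection{The whole socle of a principal series}

\begin{proof}[Proof of Theorem~\ref{thm:socle}]
After conjugating $(P,\chi)$, assume $P=\overline B$. Put
$\widetilde\cG=Z_{G^\vee}(u)$ and $\widetilde\cB=\cB Z(G^\vee)^{W_F}$.

We recall how the correspondence is constructed
\cite[Theorems~5.4, 6.1, 6.2, 6.9 and~7.1]{Sol23a}. The algebra
$\bH\rtimes\mathfrak R$ is identified with the geometric graded Hecke
algebra of $\widetilde\cG$, for the quasi-Levi subgroup
$Z_{\widetilde\cG}(A)=AZ(G^\vee)^{W_F}$ and the trivial local system. The
module of $\pi(N,\rho)$ is the unique irreducible quotient of
$\Hom_{\cR_\phi}(\rho,\widetilde E_N)$, where $\widetilde E_N$ is the
analogue of $E_N$ for $\widetilde\cG/\widetilde\cB$. Its weight space at
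$\nu$ is $J_P(\pi(N,\rho))$. On that space the maximal ideal of $\chi$
and the maximal ideal of $\nu$ have the same image.

The normalizations are written out in \cite[Sections~3 and~5]{LYZZ26}.
Neither they nor the displayed formula for $Z_{\widetilde\cG}(A)$ use
regularity or the characteristic. The coordinate used there is
$-\log(q_F)\nu$, where $q_F$ is the residue cardinality. We have absorbed
this factor and the Iwahori--Matsumoto involution into the identification
of algebras.

Let $Y$ be the smooth variety of pairs $(x,g\widetilde\cB)$ such that
$x\in V$, the point $g\widetilde\cB$ is fixed by $\exp(\C\nu)$, and
$\Ad(g^{-1})x\in\Lie\cB$. Let $K$ be the direct image of $\C_Y$ on $V$.
By \cite[Theorem~2.4 and Proposition~3.5]{Sol21},
$\widetilde E_N=H^*(i_N^!K)$ is the homology of the fibre $Y_N$. The
Hecke algebra acts on it through the equivariant Ext-algebra of $K$, and
the two algebras have the same completion.

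We now follow Ginzburg \cite[Sections~8.5--8.6]{CG97}. By the
decomposition theorem,
$K=\bigoplus W_{x,\rho}\otimes\mathrm{IC}(x,\rho)$ up to shifts. Each
nonzero $W_{x,\rho}$ is a simple module for the Ext-algebra. Restrict $K$
to a transverse slice at $N$. The natural map from its costalk to its
stalk at $N$ commutes with the Ext-algebra, and it is the map
$H_*(Y_N)\to H^*(Y_N)$ given by the intersection form. It is bijective on
the summands supported at $N$. It vanishes on the other summands for
degree reasons. So the quotient of $\widetilde E_N$ by the kernel of the
form is $\bigoplus_\rho W_{N,\rho}\otimes\rho$. Its $\rho$-multiplicity
space is an irreducible quotient of
$\Hom_{\cR_\phi}(\rho,\widetilde E_N)$, hence is the module of
$\pi(N,\rho)$. Here $W_{N,\rho}\ne0$ for every parameter $(N,\rho)$ of a
constituent, because the nonzero $W_{x,\rho}$ exhaust the simple modules.

The variety $Y$ is the disjoint union of its parts over the orbits
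$Zw\widetilde\cB/\widetilde\cB$, with $w\in N_{\widetilde\cG}(A)$. This
splits $\widetilde E_N$ into summands that are orthogonal for the
intersection form. On the summand of $w$, a linear function $\ell$ acts
by $\ell(w^{-1}\nu)$ plus its Chern class. The weight space at $\nu$ thus
comes from the orbit $Z/B_Z$, over which $Y$ is $Z\times^{B_Z}V_\Gamma$.
Therefore
\[
 J_P(\pi(N,\rho))\cong\Hom_{\cR_\phi}(\rho,\cL_N),
\]
with the maximal ideal of $\nu$ acting as $\fm$. Both formulas now follow
from \eqref{eq:adjoint}.

Finally, the image of $\mu$ is $\overline{ZN_\Gamma}$. A small slice at
$N_\Gamma$ meets it only in $N_\Gamma$. The inverse image of the slice is
then $\cF_{N_\Gamma}$ itself. So this variety is smooth, and the form is
nondegenerate by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
For $N=0$ the slice is $V$, and $\cF_0=Z/B_Z$ is the zero section. It is
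a disjoint union of copies of $\cG_0/\cB_0$, permuted simply transitively
by $\cR_{\widehat\chi}$. In particular every $\rho$ occurs in its
homology and labels a constituent.

Identify the homology of one copy with $\Sym(\fa_{T,\C})/\cI(R_0)$. Up to
sign, the Euler class of its normal bundle is
$\varepsilon=\prod_{a\in\cS_\Gamma}a$, and the intersection form is
$(f,f')\mapsto\int ff'\varepsilon$. The quotient by its kernel is a
cyclic module, which is nonzero exactly when
$\varepsilon\notin\cI(R_0)$. Accordingly $\cL_0/\fm\cL_0$ is the regular
representation of $\cR_{\widehat\chi}$ or is zero. This proves the
formula. The last assertion follows from Theorem~\ref{thm:main}(a)
and~(b).
\end{proof}

In particular, the socle of $I_B(\chi)$ is irreducible with zero
monodromy if and only if no element of $\cS$ is positive for $B$ and
$\cR_{\widehat\chi}=1$. Regularity can also be dropped from the
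comparison in \cite[Proposition~7.2]{LYZZ26}.

\begin{corollary}[The sign condition of Bella\"iche--Chenevier]
Let $F'/F$ be a finite Galois extension splitting $G$, and let $\chi'$ be
the pullback of $\chi$ to $T(F')$ by the norm. Suppose that
$\chi'\circ\gamma\ne|\cdot|_{F'}$ for every positive absolute coroot
$\gamma$. Then
\[
 \soc I_B(\chi)=\bigoplus_{\rho\in\Irr(\cR_{\widehat\chi})}
 \pi(0,\rho)^{\oplus\dim\rho}.
\]
\end{corollary}

\begin{proof}
We argue as in the cited proposition. Suppose $a\in\cS$ is positive for
$B$. Then $X_a$ has a nonzero component along some positive root $\gamma$
of $G^\vee$. Restricting $\Ad(\widehat\chi(w))X_a=\|w\|X_a$ to $W_{F'}$
gives $\chi'\circ\gamma=|\cdot|_{F'}$, a contradiction. So
$\cS_\Gamma=\varnothing$ for $\Gamma\supset C_B$, and
Corollary~\ref{cor:zero} applies.
\end{proof}

\section{Examples for \texorpdfstring{$G_2$ and $\GL_{2n}$}{G2 and GL(2n)}}
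\label{sec:examples}

These examples show that the stronger conclusions of the regular case
cannot be added to Theorem~\ref{thm:main}.

\subsection{A nontrivial enhancement in the socle}

Let $G$ be split of type $G_2$, and let $\chi=|\cdot|^\nu$ be the
familiar subregular character. Thus $\cG=G_2(\C)$, and $\nu$ takes the
values $0$ and $1$ on the short and long simple roots $a$ and $b$. Then
\[
 \cS=\{b,\ b+a,\ b+2a,\ b+3a\},\qquad \cG_0\cong\GL_2(\C),
\]
and $V$ is the space of binary cubic forms. If $|\cS_\Gamma|=k$, then
$V_\Gamma$ consists of the cubics divisible by $s^{4-k}$, for suitably
ordered coordinates $s,t$. Theorem~\ref{thm:main} gives
\[
\begin{array}{c|ccccc}
 k&0&1&2&3&4\\ \hline
 N_\Gamma&0&s^3&s^2t&st(s+t)&st(s+t)
\end{array}
\]
So different chambers can give the same constituent. General position is
also necessary: for $k=3$, the cubic $s(s+t)^2$ has three nonzero
coordinates but does not lie in $\cO_\Gamma$.

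For $k=3$, the variety $\cF_{N_\Gamma}$ is the set of three roots of the
cubic, permuted by $\cR_{\phi_\Gamma}\cong S_3$. Let $\rho_2$ be the
two-dimensional irreducible representation of $S_3$. By
Theorem~\ref{thm:socle}, $\pi_\Gamma$ and $\pi(N_\Gamma,\rho_2)$ each
occur once in the socle. Since $\dim J_P(I_\Gamma)=2$, nothing else does:
\[
 \soc I_\Gamma=\pi_\Gamma\oplus\pi(N_\Gamma,\rho_2).
\]

\subsection{Unbounded multiplicities in the socle}

Write $\times$ for parabolic induction for general linear groups, and let
$X=|\cdot|^{1/2}\times|\cdot|^{-1/2}$. It has the Steinberg
representation $\St$ as a subrepresentation, with trivial quotient
$\triv_2$. For the principal series $X^{\times n}$ of $\GL_{2n}(F)$, the
distinguished subrepresentation is $\pi_\Gamma=\St^{\times n}$.

\begin{proposition}
The irreducible representation $\St^{\times(n-1)}\times\triv_2$ occurs at
least $n-1$ times in the socle of $X^{\times n}$.
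\end{proposition}

\begin{proof}
Products of irreducible unitary representations are irreducible
\cite{Ber84}, hence independent of the order of the factors. The
exponents of $\St$ and $\triv_2$ are $(\frac12,-\frac12)$ and
$(-\frac12,\frac12)$. Inserting the second pair into the middle of the
first shows that $\St\times\triv_2$ has the exponent
$(\frac12,-\frac12,\frac12,-\frac12)$. So $X\times X$ has a
subrepresentation $Y\cong\St\times\triv_2$. For $1\le i<n$ put
\[
 Y_i=\St^{\times(i-1)}\times Y\times\St^{\times(n-1-i)}
 \subset X^{\times n}.
\]

Let $p_j$ be the quotient map that replaces the $j$th factor $X$ by
$\triv_2$. On $X\times X$ we have $\ker p_1\cap\ker p_2=\St\times\St$, so
$p_1$ or $p_2$ is injective on $Y$. In the first case $p_i$ is injective
on $Y_i$ and kills $Y_j$ for $j>i$. In the second case $p_{i+1}$ is
injective on $Y_i$ and kills $Y_j$ for $j<i$. Either way the sum of the
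$Y_i$ is direct.
\end{proof}

Thus multiplicity one holds for $\pi_\Gamma$ but can fail for other
subrepresentations, even when all enhancements are trivial.

\end{document}
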